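\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cI}{\mathcal I}
\newcommand{\dist}{\operatorname{dist}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The critical weighted inequality: a short proof]
{A short proof of the critical weighted inequality for the spherical maximal function}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 42B25, Secondary 35S30}
\keywords{Spherical maximal function, power weight, local smoothing}

\begin{abstract}
We give a short proof that the spherical maximal operator on $\R^d$, $d\geq2$, is bounded on $L^p(|x|^{1-d})$ exactly when $p>d/(d-1)$. For $p\geq 2$ this is a theorem of J.~Lee, and the remaining exponents were settled recently. In the plane, the earlier proof rests on an endpoint local smoothing estimate, and through it on Wolff's bilinear restriction theorem. Ours needs only the unweighted maximal theorem, the asymptotics of $\widehat{d\sigma}$, Plancherel's theorem and classical interpolation.
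\end{abstract}

\maketitle

\section{Introduction}
For $d\geq 2$, let $\sigma$ be the rotation invariant probability measure on $\mathbb S^{d-1}$. The spherical averages, and the global and local maximal functions, are
\begin{gather*}
A_tf(x)=\int_{\mathbb S^{d-1}}f(x-ty)\,d\sigma(y),\\
Mf(x)=\sup_{t>0}|A_tf(x)|,\qquad M_cf(x)=\sup_{1\leq t\leq2}|A_tf(x)|.
\end{gather*}
By the theorems of Stein \cite{St} for $d\geq3$ and Bourgain \cite{B} for $d=2$,
\begin{equation}\label{unweighted}
\|Mf\|_{L^p(\R^d)}\lesssim\|f\|_{L^p(\R^d)},\qquad d/(d-1)<p\leq\infty.
\end{equation}
For finite $p$ in this range, Duoandikoetxea and Vega \cite{DV} showed that $M$ is bounded on $L^p(|x|^\alpha)$ when $1-d<\alpha<(d-1)p-d$, and they left open only the case $\alpha=1-d$. J.~Lee \cite{JL} settled that case for $d=2$, $p>2$ and for $d\geq3$, $p\geq2$. His proof combines spherical harmonics, local Littlewood--Paley orthogonality and local smoothing estimates without $\epsilon$-loss. In the plane the last ingredient is S.~Lee's endpoint estimate \cite{L}, which depends on Wolff's bilinear cone restriction theorem \cite{W2}.

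The range $d/(d-1)<p<2$ was recently obtained by Fraccaroli, J.~Lee, Lei, Roos and Seeger \cite{FLLRS} and, independently, by Basak, Choudhary, Shen and Spector \cite{BCSS}. Both papers prove more general results. The first also simplifies \cite{JL} for $d\geq3$. It uses weighted Littlewood--Paley theory, vector-valued interpolation and a bootstrap, and it refers to \cite{JL} for $d=2$. The second quotes \cite[Proposition 1.2]{JL}, the key estimate of that paper.

Our purpose is to prove these endpoint results for $M$, the planar case included, by one elementary argument.

\begin{thm}\label{main}
Let $d\geq2$ and $0<p\leq\infty$. Then $M$ is bounded on $L^p(|x|^{1-d})$ if and only if $p>d/(d-1)$. In particular:
\begin{enumerate}
\item for $d=2$, boundedness on $L^p(|x|^{-1})$ is equivalent to $p>2$;
\item for $d\geq3$, boundedness on $L^p(|x|^{1-d})$ holds for every $p\geq2$.
\end{enumerate}
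\end{thm}

We deduce the theorem from an estimate on a single ball $B_r=\{x:|x|\leq r\}$. Put
\[
\|g\|_{q,r}=\Big(r^{-d}\int_{B_r}|g(x)|^q\,dx\Big)^{1/q},
\]
with the usual modification for $q=\infty$.

\begin{prop}\label{ball}
Let $d\geq3$ and $d/(d-1)<p<2$, or let $d=2$ and $2<p<3$. Then there is $q\in(p,\infty)$ such that
\begin{equation}\label{ball est}
\|M_cf\|_{q,r}\lesssim r^{-1/p}\|f\|_{p},\qquad 0<r\leq1.
\end{equation}
\end{prop}

\begin{rmk}
With $q=p$, \eqref{ball est} would give the same bound for every dyadic annulus in $\int_{B_1}(M_cf)^p|x|^{1-d}dx$, and the sum would diverge. With $q>p$, Chebyshev's inequality turns the sum into a geometric series. This replaces the orthogonality argument of \cite{JL} and the bootstrap of \cite{FLLRS}.
\end{rmk}

For $d\geq3$, Proposition \ref{ball} follows from one $L^1$ bound and one $L^2$ bound. For $d=2$ we also need a power gain in $L^4$. The main point is that no sharp estimate is required for this. At frequency $\lambda$ on $B_r$, any gain suffices as long as it is a power of $\lambda r$. Lemma \ref{smoothing} obtains such a gain by expanding a fourth power a fixed number of times.

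Several ingredients are borrowed. The reduction to $M_c$ is standard for negative powers \cite{DS,FLLRS}, and low frequencies are handled by a kernel bound as in \cite{FLLRS}. Lemma \ref{energy} is the estimate of Agmon and H\"ormander \cite{AH}. It is used in \cite[\S2]{BCSS}, together with the $L^1$--$L^\infty$ bound, to estimate the frequency pieces of $M_c$ on small balls; real interpolation also appears there. Lemma \ref{decoupling} is a weak form of cone decoupling. It comes from the biorthogonality of Fefferman \cite{F} and C\'ordoba \cite{C} and the iteration of Pramanik and Seeger \cite{PS} (see also \cite{BD}). The route from decoupling to local smoothing is Wolff's \cite{W1}, the route from local smoothing to maximal estimates is that of \cite{MSS}, and the kernel bound for a narrow sector is from \cite{SSS}. We prove each of these ingredients in the form we need.

\subsection*{Notations}
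\begin{enumerate}
\item Constants in $\lesssim$, $\approx$ and $O(\cdot)$ may depend on the dimension, the exponents and fixed cutoff functions. We write $\|\cdot\|_p$ for unweighted norms and $m(D)$ for the Fourier multiplier operator with symbol $m$.
\item It is enough to prove bounds for $M$ and $M_c$ when $0\leq f\in C_c(\R^d)$. They pass to lower semicontinuous $f\geq0$ by monotone convergence, and then to Borel functions by majorization.
\end{enumerate}

\section{Preliminaries}
\subsection{Basic properties}
Stationary phase (see \cite[\S1.2]{So}) gives, for $|\xi|\geq1/2$,
\begin{equation}\label{bessel}
\widehat{d\sigma}(\xi)=\sum_\pm e^{\pm i|\xi|}a_\pm(|\xi|),\qquad |a_\pm^{(k)}(s)|\leq C_k\,s^{-\frac{d-1}2-k}\quad(k\geq0).
\end{equation}
Fix a smooth $\beta_0$ on $[0,\infty)$ that equals $1$ on $[0,1]$ and vanishes on $[2,\infty)$. Then $\beta(s)=\beta_0(s)-\beta_0(2s)$ is supported in $[1/2,2]$. For $\lambda\geq1$ set
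\[
P_{\leq\lambda}=\beta_0(|D|/\lambda),\qquad P_\lambda=\beta(|D|/\lambda),\qquad M_\lambda f=M_cP_\lambda f.
\]
For $1\leq t\leq 2$, the kernels of $A_tP_{\leq\lambda}$ and $A_tP_\lambda$ are bounded by a constant times $\int\lambda^d(1+\lambda|x-ty|)^{-d-1}d\sigma(y)$. Every ball of radius $s$ has $\sigma$-measure $O(s^{d-1})$. So these kernels are $O(\lambda)$ in $L^\infty$, as well as $O(1)$ in $L^1$. By H\"older's inequality,
\begin{equation}\label{trivial}
\|M_cP_{\leq\lambda}f\|_\infty+\|M_\lambda f\|_\infty\lesssim\lambda^{1/p}\|f\|_p,\qquad 1\leq p\leq\infty.
\end{equation}

\subsection{Local energy estimate for the wave operator}
Define
\[
E_\rho f(x)=\rho^{d-1}\int_{\mathbb S^{d-1}}e^{i\rho x\cdot\omega}\widehat f(\rho\omega)\,d\sigma(\omega),
\]
so that, in polar coordinates,
\begin{equation}\label{polar}
m(|D|)f=c_d\int_0^\infty m(\rho)E_\rho f\,d\rho.
\end{equation}
Fix a Schwartz function $\varphi$ with $|\varphi|\geq1$ on $B_1$ and $\widehat\varphi$ supported in $B_1$.

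\begin{lem}\label{energy}
For all $r>0$ and $f\in L^2(\R^d)$,
\[
\int_{\R}\int_{\R^d}|\varphi(x/r)e^{it|D|}f(x)|^2dx\,dt\approx\int_0^\infty\!\!\int_{\R^d}|\varphi(x/r)E_\rho f(x)|^2dx\,d\rho\lesssim r\|f\|_2^2.
\]
\end{lem}

\begin{proof}
The first relation follows from \eqref{polar} and Plancherel's theorem in $t$. The Fourier transform $\Phi$ of $|\varphi|^2$ is bounded and supported in $B_2$. Expanding the square and using Schur's test, we get
\begin{align*}
\int|\varphi(x/r)E_\rho f(x)|^2dx
&=\rho^{2d-2}r^d\iint\Phi(r\rho(\omega'-\omega))\widehat f(\rho\omega)\overline{\widehat f(\rho\omega')}\,d\sigma(\omega)d\sigma(\omega')\\
&\lesssim\rho^{2d-2}r^d(r\rho)^{1-d}\int|\widehat f(\rho\omega)|^2d\sigma(\omega).
\end{align*}
The factor in front equals $r\rho^{d-1}$, and it remains to integrate in $\rho$.
\end{proof}

\subsection{Biorthogonality on a thin piece of the cone}
This subsection is needed only for $d=2$. Given an integer $L\geq1$, let $\cI_m$ be the partition of $[0,2\pi)$ into $L^m$ equal half-open intervals.

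\begin{lem}\label{decoupling}
Let $\rho_0>0$. For each $I\in\cI_{20}$, let $F_I\in L^2\cap L^\infty(\R^3)$ have Fourier support within distance $O(\rho_0L^{-40})$ of the set
\[
\big\{\rho(\cos\theta,\sin\theta,1):\ |\rho/\rho_0-1|\lesssim L^{-2},\ \dist(\theta,I)\lesssim L^{-20}\big\}.
\]
Then
\[
\Big\|\sum_{I\in\cI_{20}}F_I\Big\|_4^4\lesssim L^{22}\sum_{I\in\cI_{20}}\|F_I\|_4^4.
\]
\end{lem}

\begin{proof}
By scaling, take $\rho_0=1$. For $J\in\cI_m$ with $1\leq m\leq19$, let $F_J$ be the sum of the $F_I$ over $I\in\cI_{20}$, $I\subset J$. We show that
\begin{equation}\label{step}
\|F_J\|_4^4\lesssim L\sum_{I\in\cI_{m+1},\,I\subset J}\|F_I\|_4^4.
\end{equation}
The lemma follows by using $\|\sum_{J\in\cI_1}F_J\|_4^4\leq L^3\sum_{J\in\cI_1}\|F_J\|_4^4$ and then applying \eqref{step} nineteen times.

Put $\delta=L^{-m}$, and expand $\|F_J\|_4^4$ as the sum of the integrals $\int F_{I_1}F_{I_2}\overline{F_{I_3}F_{I_4}}$, where the $I_i\in\cI_{m+1}$ lie in $J$. Suppose that one such integral is nonzero. By Plancherel's theorem there are $\rho_i=1+O(L^{-2})$ and $\theta_i$ with $\dist(\theta_i,I_i)\lesssim\delta/L$ such that
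\[
\sum_i\pm\rho_i(\cos\theta_i,\sin\theta_i,1)=O(L^{-40}),
\]
the signs being $+,+,-,-$. Fix $\theta_0\in J$ and let $s_i=\theta_i-\theta_0=O(\delta)$. After a rotation by $-\theta_0$, we see that $\sum\pm\rho_i\sin s_i$ and $\sum\pm\rho_i(1-\cos s_i)$ are both $O(L^{-40})$. Since $L^{-19}\leq\delta\leq L^{-1}$, Taylor's formula gives
\[
s_1+s_2-s_3-s_4=O(\delta L^{-2}),\qquad s_1^2+s_2^2-s_3^2-s_4^2=O(\delta^2L^{-2}).
\]
Eliminating $s_2$, we obtain
\[
(s_1-s_3)(s_1-s_4)=O(\delta^2L^{-2}).
\]
Hence $(s_1,s_2)$ lies within $O(\delta/L)$ of $(s_3,s_4)$ or of $(s_4,s_3)$. The $I_i$ have length $2\pi\delta/L$, so each of the pairs $(I_1,I_2)$ and $(I_3,I_4)$ determines the other up to $O(1)$ choices. Each interval therefore occurs in $O(L)$ nonzero integrals. Now \eqref{step} follows from $|z_1z_2z_3z_4|\leq\sum_i|z_i|^4$.
\end{proof}

\section{Proof of the main theorem}
Here we take Proposition \ref{ball} for granted; it is proved in Section \ref{sec prop}. Write $d\mu=|x|^{1-d}dx$, so that $\mu(B_s)\approx s$.

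\begin{lem}\label{local}
If $d/(d-1)<p<\infty$, then $\int_{B_1}(M_cf)^p\,d\mu\lesssim\|f\|_p^p$.
\end{lem}

\begin{proof}
First let $p,q$ be as in Proposition \ref{ball}. Given $\alpha>0$, put $s=\alpha^{-p}\|f\|_p^p$. Cover $B_1\setminus B_s$ by the annuli $B_r\setminus B_{r/2}$ with dyadic $r\in(s,1]$. By Chebyshev's inequality and \eqref{ball est},
\[
\mu\{x\in B_1:M_cf(x)>\alpha\}\lesssim s+\sum_{r}r\,\alpha^{-q}\|M_cf\|_{q,r}^q\lesssim s+\sum_{r}r\,(s/r)^{q/p}\lesssim s,
\]
because $q>p$. This is a weak type $(p,p)$ bound from $(\R^d,dx)$ to $(B_1,\mu)$, and it holds for $p$ arbitrarily close to $d/(d-1)$. Marcinkiewicz interpolation with the trivial $L^\infty$ bound gives the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The case $p=\infty$ is trivial. Let $d/(d-1)<p<\infty$ and $f\geq0$. We treat the radii $t\leq2|x|$ and $t>2|x|$ separately.

If $2^k\leq|x|<2^{k+1}$ and $t\leq2|x|$, then $A_tf(x)$ depends only on the values of $f$ in $B_{2^{k+3}}$. So \eqref{unweighted} and $d>1$ give
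\[
\int\sup_{t\leq2|x|}(A_tf(x))^p\,d\mu(x)\lesssim\sum_{k\in\Z}2^{k(1-d)}\int_{|y|\leq2^{k+3}}f(y)^p\,dy\lesssim\int f^p\,d\mu.
\]
If $t>2|x|$ and $2^k\leq t\leq2^{k+1}$, then $|x|\leq2^k$ and $A_tf(x)=A_tf_k(x)$, where $f_k$ is the restriction of $f$ to $\{2^{k-1}\leq|y|\leq2^{k+2}\}$. Rescaling and applying Lemma \ref{local}, we get
\begin{align*}
\int\sup_{t>2|x|}(A_tf(x))^p\,d\mu(x)
&\leq\sum_{k\in\Z}2^k\int_{B_1}\big(M_c[f_k(2^k\cdot)]\big)^p\,d\mu\\
&\lesssim\sum_{k\in\Z}2^{k(1-d)}\|f_k\|_p^p\lesssim\int f^p\,d\mu.
\end{align*}
Thus $M$ is bounded on $L^p(\mu)$.

For the converse we move Stein's example \cite{St} away from the origin. Fix a unit vector $e$. Let $f(y)=|y-e|^{1-d}/\log(1/|y-e|)$ for $0<|y-e|<1/2$, and $f(y)=0$ otherwise. Then $f\in L^p(\mu)$ for all $p\leq d/(d-1)$, whereas $A_{|x-e|}f(x)=\infty$ for every $x\neq e$.
\end{proof}

\section{Proof of Proposition \ref{ball}}\label{sec prop}
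Call a triple $(1/p,1/q,\epsilon)$ \emph{admissible} if
\[
\|M_\lambda f\|_{q,r}\lesssim r^{-1/p}(\lambda r)^{-\epsilon}\|f\|_p\qquad\text{whenever }0<r\leq1,\ \lambda r\geq1.
\]
The admissible triples form a convex set, by the Riesz--Thorin theorem applied after linearizing the supremum in $t$.

It suffices to find, for the given $p$, an admissible triple with $p<q<\infty$ and $\epsilon>0$. Indeed, for $f\in C_c(\R^d)$ the series $f=P_{\leq1/r}f+\sum_{j\geq1}P_{2^j/r}f$ converges uniformly. Using \eqref{trivial} for its first term, we then have
\[
\|M_cf\|_{q,r}\lesssim\Big(1+\sum_{j\geq1}2^{-\epsilon j}\Big)r^{-1/p}\|f\|_p.
\]

Two admissible triples are available in every dimension:
\[
T_1=(1,0,-1),\qquad T_2=\Big(\frac12,\frac12,\frac{d-2}2\Big).
\]
The first is \eqref{trivial} with $p=1$. For the second, \eqref{bessel}, \eqref{polar} and the Cauchy--Schwarz inequality give
\[
M_\lambda f(x)\lesssim\lambda^{-\frac{d-1}2}\int_{\lambda/2}^{2\lambda}|E_\rho f(x)|\,d\rho\lesssim\lambda^{-\frac{d-2}2}\Big(\int_0^\infty|E_\rho f(x)|^2d\rho\Big)^{1/2}.
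\]
Lemma \ref{energy} then yields $\|M_\lambda f\|_{2,r}^2\lesssim r^{-1}(\lambda r)^{2-d}\|f\|_2^2$.

\begin{proof}[Proof of Proposition \ref{ball} when $d\geq3$]
The segment from $T_1$ to $T_2$ consists of the triples $(1/p,1/p',d/p'-1)$ with $1\leq p\leq2$. If $d/(d-1)<p<2$, then $p<p'<d$, so this triple has the required properties.
\end{proof}

For $d=2$ the triple $T_2$ has no gain. We supply one by a local smoothing estimate whose constant depends only on $\lambda r$. Its exponent is far from optimal.

\begin{lem}\label{smoothing}
Let $d=2$, $0<r\leq1$ and $\lambda r\geq1$. If $b$ is supported in $[1/2,2]$ and $\|b\|_{C^2}\lesssim1$, then
\[
\int_1^2\!\!\int_{B_r}\big|e^{\pm it|D|}b(|D|/\lambda)f(x)\big|^4dx\,dt\lesssim(\lambda r)^{19/20}\|f\|_4^4.
\]
\end{lem}

\begin{proof}
By complex conjugation we may take the sign $+$, and by density $f\in C_c(\R^2)$. Let $L$ be the integer part of $(\lambda r)^{1/40}$, so that $L^{40}\leq\lambda r\leq\lambda$. Split $b$ into $O(L^2)$ functions, each supported in a subinterval of $[1/2,2]$ of length at most $L^{-2}$, with supremum $O(1)$ and $C^2$ norm $O(L^4)$. Let $b_*$ be one of them.

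Take equally spaced angles $\theta_\nu\in[0,2\pi)$ with spacing $\approx\lambda^{-1/2}$. Let $\chi_\nu(\xi)\geq0$ be a partition of unity depending only on $\arg\xi$, such that $\chi_\nu$ is supported where $\arg\xi$ is within $\lambda^{-1/2}$ of $\theta_\nu$ and has $k$-th angular derivative $O(\lambda^{k/2})$. Fix a Schwartz function $\psi$ on $\R$ with $|\psi|\geq1$ on $[1,2]$ and $\widehat\psi$ supported in $[-1,1]$. For $I\in\cI_{20}$ put
\[
\chi_I=\sum_{\theta_\nu\in I}\chi_\nu,\qquad F_I(x,t)=\varphi(x/r)\psi(t)\,e^{it|D|}b_*(|D|/\lambda)\chi_I(D)f(x).
\]
We claim that
\begin{equation}\label{two bounds}
\sum_I\|F_I\|_2^2\lesssim r\|f\|_2^2,\qquad\max_I\|F_I\|_\infty\lesssim\lambda^{1/2}L^{-16}\|f\|_\infty.
\end{equation}
The first bound follows from Lemma \ref{energy} and $\sum_I\chi_I^2\leq1$.

For the second, each $I$ contains $O(\lambda^{1/2}L^{-20})$ of the $\theta_\nu$, and $\psi$ decays rapidly. So it is enough to show that the kernel of the multiplier $e^{it|\xi|}b_*(|\xi|/\lambda)\chi_\nu(\xi)$ has $L^1$ norm $O(L^4(1+|t|)^2)$. By rotation, assume $\theta_\nu=0$. The $L^1$ norm is unchanged if we multiply the multiplier by $e^{-it\xi_1}$ and substitute $\xi=(\lambda\eta_1,\lambda^{1/2}\eta_2)$. The resulting function of $\eta$ is supported where $\eta_1\approx1$ and $|\eta_2|\lesssim1$. On that set the functions
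\begin{gather*}
|\xi|/\lambda=(\eta_1^2+\eta_2^2/\lambda)^{1/2},\qquad|\xi|-\xi_1=\frac{\eta_2^2}{\eta_1+|\xi|/\lambda},\\
\lambda^{1/2}\arg\xi=\lambda^{1/2}\arctan\frac{\eta_2}{\lambda^{1/2}\eta_1}
\end{gather*}
are bounded in $C^2$, uniformly in $\lambda$. Hence the new multiplier has $H^2(\R^2)$ norm $O(L^4(1+|t|)^2)$. By the Cauchy--Schwarz inequality and Plancherel's theorem, this norm controls the $L^1$ norm of the kernel. This proves \eqref{two bounds}.

Interpolating the bounds \eqref{two bounds} for the linear map $f\mapsto(F_I)_I$ gives
\[
\sum_I\|F_I\|_4^4\lesssim\lambda r\,L^{-32}\|f\|_4^4.
\]
Multiplication by $\varphi(x/r)\psi(t)$ enlarges Fourier supports by at most $2/r\leq2\lambda L^{-40}$, and $\lambda^{-1/2}\leq L^{-20}$. Thus Lemma \ref{decoupling} applies with some $\rho_0\approx\lambda$, and
\[
\int_1^2\!\!\int_{B_r}\big|e^{it|D|}b_*(|D|/\lambda)f\big|^4dx\,dt\leq\Big\|\sum_IF_I\Big\|_4^4\lesssim\lambda r\,L^{-10}\|f\|_4^4.
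\]
Adding the $O(L^2)$ pieces $b_*$ by the triangle inequality in $L^4$ costs a factor $O(L^8)$. The final constant is $\lambda rL^{-2}\approx(\lambda r)^{19/20}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{ball} when $d=2$]
Let $u=e^{\pm it|D|}b(|D|/\lambda)f$ with $b$ as in Lemma \ref{smoothing}. Then $\lambda^{-1}\partial_tu$ has the same form, with $\pm isb(s)$ in place of $b(s)$. Since
\[
\sup_{1\leq t\leq2}|u|^4\leq\int_1^2\big(|u|^4+4|u|^3|\partial_tu|\big)\,dt,
\]
the lemma and H\"older's inequality give
\begin{equation}\label{wave max}
\int_{B_r}\sup_{1\leq t\leq2}\big|e^{\pm it|D|}b(|D|/\lambda)f\big|^4dx\lesssim\lambda(\lambda r)^{19/20}\|f\|_4^4.
\end{equation}
By \eqref{bessel},
\[
A_tP_\lambda f=\lambda^{-1/2}\sum_\pm e^{\pm it|D|}b_t^\pm(|D|/\lambda)f,\qquad b_t^\pm(s)=\lambda^{1/2}a_\pm(t\lambda s)\beta(s),
\]
and $b_t^\pm$, $\partial_tb_t^\pm$ are bounded in $C^2$ uniformly for $1\leq t\leq2$ and $\lambda\geq1$. Write $b_t^\pm=b_1^\pm+\int_1^t\partial_\tau b_\tau^\pm\,d\tau$. Applying Minkowski's inequality, and then \eqref{wave max} to $b_1^\pm$ and to each $\partial_\tau b_\tau^\pm$, we obtain
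\[
\|M_\lambda f\|_{4,r}^4\lesssim r^{-2}\lambda^{-1}(\lambda r)^{19/20}\|f\|_4^4=r^{-1}(\lambda r)^{-1/20}\|f\|_4^4.
\]
Thus $T_4=(\frac14,\frac14,\frac1{80})$ is admissible, and so is
\[
T=\frac{99}{100}T_4+\frac1{100}T_1=\Big(\frac{103}{400},\frac{99}{400},\frac{19}{8000}\Big).
\]
Every triple on the open segment from $T_2=(\frac12,\frac12,0)$ to $T$ has $p<q<\infty$ and $\epsilon>0$. Along this segment $p$ takes all values in $(2,400/103)$, an interval that contains $(2,3)$.
\end{proof}

\begin{thebibliography}{00}

\bibitem{AH} S. Agmon, L. H\"ormander, \emph{Asymptotic properties of solutions of differential equations with simple characteristics}, J. Anal. Math. \textbf{30} (1976), 1--38.

\bibitem{BCSS} R. Basak, S. S. Choudhary, C.-Y. Shen, D. Spector, \emph{Sharp power-weight estimates for the fractional spherical maximal operator}, arXiv:2610.13326.

\bibitem{B} J. Bourgain, \emph{Averages in the plane over convex curves and maximal operators}, J. Anal. Math. \textbf{47} (1986), 69--85.

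\bibitem{BD} J. Bourgain, C. Demeter, \emph{The proof of the $\ell^2$ decoupling conjecture}, Ann. of Math. (2) \textbf{182} (2015), 351--389.

\bibitem{C} A. C\'ordoba, \emph{The Kakeya maximal function and the spherical summation multipliers}, Amer. J. Math. \textbf{99} (1977), 1--22.

\bibitem{DS} J. Duoandikoetxea, E. Seijo, \emph{Weighted inequalities for some spherical maximal operators}, Illinois J. Math. \textbf{46} (2002), 1299--1312.

\bibitem{DV} J. Duoandikoetxea, L. Vega, \emph{Spherical means and weighted inequalities}, J. London Math. Soc. (2) \textbf{53} (1996), 343--353.

\bibitem{F} C. Fefferman, \emph{A note on spherical summation multipliers}, Israel J. Math. \textbf{15} (1973), 44--52.

\bibitem{FLLRS} M. Fraccaroli, J. Lee, N. Lei, J. Roos, A. Seeger, \emph{Endpoint power weight inequalities for spherical maximal functions}, arXiv:2610.18316.

\bibitem{JL} J. Lee, \emph{The critical weighted inequalities of the spherical maximal function}, arXiv:2309.00068.

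\bibitem{L} S. Lee, \emph{Endpoint estimates for the circular maximal function}, Proc. Amer. Math. Soc. \textbf{131} (2003), 1433--1442.

\bibitem{MSS} G. Mockenhaupt, A. Seeger, C. Sogge, \emph{Wave front sets, local smoothing and Bourgain's circular maximal theorem}, Ann. of Math. (2) \textbf{136} (1992), 207--218.

\bibitem{PS} M. Pramanik, A. Seeger, \emph{$L^p$ regularity of averages over curves and bounds for associated maximal operators}, Amer. J. Math. \textbf{129} (2007), 61--103.

\bibitem{SSS} A. Seeger, C. Sogge, E. Stein, \emph{Regularity properties of Fourier integral operators}, Ann. of Math. (2) \textbf{134} (1991), 231--251.

\bibitem{So} C. Sogge, \emph{Fourier Integrals in Classical Analysis}, Cambridge Univ. Press, Cambridge, 1993.

\bibitem{St} E. Stein, \emph{Maximal functions: spherical means}, Proc. Nat. Acad. Sci. USA \textbf{73} (1976), 2174--2175.

\bibitem{W1} T. Wolff, \emph{Local smoothing type estimates on $L^p$ for large $p$}, Geom. Funct. Anal. \textbf{10} (2000), 1237--1288.

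\bibitem{W2} T. Wolff, \emph{A sharp bilinear cone restriction estimate}, Ann. of Math. (2) \textbf{153} (2001), 661--698.

\end{thebibliography}
\end{document}
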